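\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\Large\bf Sharp dimension thresholds for nonparametric MANOVA in Mann--Whitney effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The rank-based MANOVA of Dobler, Friedrich and Pauly was justified for a fixed number $d$ of endpoints and a fixed number $a$ of groups with comparable sizes $n_i$. We prove finite-sample Gaussian and bootstrap approximations that need none of these restrictions and no condition on the dependence between endpoints. In the one-way layout with non-degenerate marginals and $\min_i n_i\to\infty$, their test with Rademacher multipliers is uniformly asymptotically exact if and only if $d\sum_i n_i^{-2}\to0$. A modified test is exact and has the power of the Gaussian oracle in a wider range, which is $d=o(an^2)$ for groups of size $n$. No test has both properties beyond that range. After a deterministic shift of the critical value, the modified test controls its level in every dimension and attains the minimax separation rate.
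\end{abstract}

\noindent{\bf Keywords:} High-dimensional Data; Minimax Testing; Rank-based Methods; Wild Bootstrap.

\section{Motivation and Introduction}

Questionnaires and biomarker panels often record more endpoints than there are subjects. The endpoints may be ordinal or measured in unrelated units, and little is usually known about their dependence. Rank methods deal with the problem of scales. It is less clear how many endpoints they can handle when the dependence is left unrestricted.

The effect of Mann and Whitney (1947) was made the basis of hypotheses in univariate factorial designs by Brunner et al.\ (2017). Dobler, Friedrich and Pauly (2017), henceforth DFP, treated multivariate data. Their main theorem gives asymptotic normality of the estimated effects when $a$ and $d$ are fixed and $n_i/N\to\lambda_i\in(0,1)$, where $N=\sum_in_i$. They deduce a wild bootstrap test based on an ANOVA-type statistic. A randomization approach in fixed dimension is developed by Dobler et al.\ (2026).

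For growing $d$, there are two lines of work. {\it First}, one may restrict the joint distribution of the endpoints. The rank tests of Kong and Harrar (2020) and Kong et al.\ (2022) rely on weak dependence. For means, Wang and Xu (2022) allow arbitrary covariances but assume an equivalence of fourth and second moments of linear images of the data. Growing numbers of groups are covered for means by Lou et al.\ (2023). {\it Second}, one may restrict the dimension. Fang and Koike (2020) obtain Gaussian and bootstrap approximations for norms of sums, and show that $d=o(n)$ is in general necessary for the Gaussian one. The closest result to ours is the extension to $U$-statistics by Chakraborty and Das (2026). For covariances comparable to the identity, their Gaussian approximation also requires $d=o(n)$.

We go beyond these results in three directions.
\begin{enumerate}
\item We replace the limit theorem of DFP by a bound that holds for every design, hypothesis and distribution. It depends on a single ratio $\delta$ and needs no eigenvalue condition. For two groups with non-degenerate marginals, it tends to zero when $d=o(\min_in_i^2)$.
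\item We determine exactly when the test of DFP with Rademacher multipliers is valid in the one-way layout. With a bounded number of groups of size $n$, it works for $d=o(n^2)$, whereas every other multiplier law fails once $d/n\to\infty$.
\item We construct a test that controls its level without any restriction. Matching lower bounds show that its range of exactness and its separation rate are optimal, also for many groups and unbalanced samples.
\end{enumerate}

Several ingredients are borrowed. Subtracting a trace estimate goes back to Bai and Saranadasa (1996) and Chen and Qin (2010). Pairing subjects within groups before changing signs is due to Wang and Xu (2022). For Lindeberg's method applied to quadratic forms, see Rotar' (1979) and Xu et al.\ (2019). A term corresponding to our $d/n^2$ occurs in the upper bounds of Blanchard and Fermanian (2021) for means of bounded vectors. Our lower bounds use contamination in the manner of Bahadur and Savage (1956) and the second moment method (Ingster and Suslina, 2003).

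Section~\ref{mod} introduces the model. Section~\ref{asy} states the approximation theorems, and Section~\ref{inf} derives the tests. Their optimality is the subject of Section~\ref{opt}, followed by a discussion in Section~\ref{dis}. Proofs and covariance calculations are in Appendices~\ref{proofs} and~\ref{cov}.

\section{Statistical Model}\label{mod}

We observe independent vectors $X_{ik}=(X_{ijk})_{j=1}^d$, $i=1,\dots,a$, $k=1,\dots,n_i$, identically distributed within each group. Throughout, $a\ge2$ and $n_i\ge4$. Let $F_{ij}$ be the normalized distribution function of $X_{ij1}$, that is, the average of its left- and right-continuous versions. The effects are
\[
p_{ij}=\int G_j\,dF_{ij},\qquad G_j=\frac1a\sum_{\ell=1}^aF_{\ell j}.
\]
They form a vector $p\in\mathbb R^{ad}$ with empirical counterpart $\wh p$. Given an orthogonal projection $T$, we test $H_0:Tp=0$. The ANOVA-type statistic is $T_N=\|T\wh p\|^2$; we omit the customary factor $N$, which does not affect the tests.

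Index the subjects by $u=(i,k)$ and $v=(\ell,r)$, in a fixed order. With unit vectors $e_i\in\mathbb R^a$ and componentwise signs, put
\[
K_{uv}=K_{vu}=\frac{1}{2an_in_\ell}\,T\{(e_i-e_\ell)\otimes\sgn(X_u-X_v)\}.
\]
Then $T\wh p=\frac12T\mathbf 1+\sum_{u<v}K_{uv}$, ties included. The H\'ajek projections and their rank-based estimates are
\[
\xi_u=\sum_v\{E(K_{uv}\mid X_u)-EK_{uv}\},\qquad
\wh\xi_{ik}=\sum_vK_{(i,k)v}-\frac1{n_i}\sum_{k'=1}^{n_i}\sum_vK_{(i,k')v}.
\]
Let $\Sigma_i=n_i\Cov(\xi_{i1})$ and $\Sigma=\sum_i\Sigma_i$. Our bounds involve
\[
n=\min_in_i,\quad b_i=\frac d{n_i^2},\quad b=\frac d{n^2},\quad B=\sum_{i=1}^ab_i,\quad
\sigma=\|\Sigma\|_F,\quad \delta=\frac b\sigma,
\]
where $\|\cdot\|_F$ is the Frobenius norm.

The one-way layout corresponds to $T=P_a\otimes I_d$, with $P_a=I_a-J_a/a$ and $J_a$ the matrix of ones. For $0<\gamma\le1/16$, let $\mathcal P_\gamma$ be the class of all distributions with
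\[
\Var\Big(\frac1{a-1}\sum_{\ell\ne i}F_{\ell j}(X_{ij1})\Big)\ge\gamma\qquad\text{for all }i,j.
\]
This condition concerns only the marginals. The variance is $1/12$ for equal continuous marginals and $1/16$ for fair coins. In the one-way layout, Appendix~\ref{cov} shows that
\begin{equation}\label{low}
\sigma\ge\gamma\sqrt B/4\qquad\text{on }\mathcal P_\gamma .
\end{equation}

Multipliers $D_u$ are i.i.d., independent of the data $X$, and have mean zero, variance one and a finite fourth moment. The letter $C$ denotes constants depending only on $ED_u^4$. We write $d_K$ for the Kolmogorov distance.

\section{Asymptotic Properties and Resampling Methods}\label{asy}

We centre the quadratic form by an estimate of $\tr\Sigma$. For $\mu\in\mathbb R^{ad}$, let
\[
S(\mu)=\|T(\wh p-p)+\mu\|^2-\wh\tau,\qquad
\wh\tau=\sum_{i=1}^a\frac{n_i}{n_i-1}\sum_{k=1}^{n_i}\|\wh\xi_{ik}\|^2 .
\]
Thus $S=S(Tp)=T_N-\wh\tau$ is observable. Its Gaussian analogue is
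\[
Y(\mu)=\|Z+\mu\|^2-\tr\Sigma+\nu Z_0,\qquad \nu^2=2\sum_{i=1}^a\frac{\|\Sigma_i\|_F^2}{n_i-1},
\]
where $Z\sim N(0,\Sigma)$ and $Z_0\sim N(0,1)$ are independent. Since $\nu^2\le2\sigma^2/(n-1)$, the last term matters only if some groups are small.

\begin{thm}\label{clt}
If $\sigma>0$, then for every $\mu$,
\[
d_K\big(S(\mu),Y(\mu)\big)\le C\big\{\delta\,(1+\|\mu\|^2/\sigma)^3\big\}^{1/14}.
\]
\end{thm}

This contains Theorem~1 of DFP. In their setting, take $T=I$ and $\mu=m/\sqrt N$. Then $N\Sigma\to\Sigma_\infty$, and $N\wh\tau\to\tr\Sigma_\infty$ in probability by the law of large numbers and the Glivenko--Cantelli theorem. If $\Sigma_\infty\ne0$, then $\delta=O(1/N)$, so $\|\sqrt N(\wh p-p)+m\|^2$ has the Gaussian limit for every $m$. This gives tightness and identifies the limit law, because the functions $e^{-\|x+m\|^2}$ determine distributions. The case $\Sigma_\infty=0$ follows from \eqref{R} below.

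We consider two resampling schemes. In our notation, the wild bootstrap statistic of DFP is
\[
T_N^\star=\Big\|\sum_uD_u\wh\xi_u\Big\|^2 .
\]
The second scheme uses pairs. With $m_i=\lfloor n_i/2\rfloor$, define
\[
\wh y_{ik}=\Big(\frac{n_i}{2m_i}\Big)^{1/2}(\wh\xi_{i,2k}-\wh\xi_{i,2k-1}),\quad k\le m_i,\qquad
S^\star=\sum_{u\ne v}\omega_{uv}D_uD_v\ip{\wh y_u}{\wh y_v}.
\]
Here $u,v$ run over the pairs. The weight $\omega_{uv}$ is $1$ for pairs from different groups, and within group $i$ it is
\[
\omega_i=\Big\{\frac{n_im_i}{(n_i-1)(m_i-1)}\Big\}^{1/2}.
\]

\begin{thm}\label{boot}
Let $\sigma>0$. Whether or not $H_0$ holds, with probability at least $1-C\delta^{1/7}$,
\[
d_K\big(\mathcal L(S^\star\mid X),Y(0)\big)\le C\delta^{1/14}.
\]
The same statement holds for $T_N^\star-\wh\tau$ in place of $S^\star$, with $\delta$ replaced by
\[
\Delta=\frac B\sigma+\frac{\Var(D_u^2)}{\sigma^2}\sum_{i=1}^an_ib_i^2 .
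\]
\end{thm}

The second term of $\Delta$ vanishes exactly for Rademacher multipliers, that is, for fair random signs. They leave the diagonal sum $\sum_u\|\wh\xi_u\|^2$ unchanged. This sum can fluctuate by more than $\sigma$ when $d\gg n$, but it is common to $T_N$ and $T_N^\star$ and cancels from the test decision. It also absorbs the largest non-linear part of the rank statistic; see Lemma~\ref{lin}.

If $\sigma^2-\|\Sigma\|_\op^2\ge c\sigma^2$, the density of $Y(\mu)$ is at most $Cc^{-1/4}/\sigma$ (G\"otze et al., 2019). Using this in \eqref{esseen} turns the exponents $1/14$ and $1/7$ into $1/8$, with constants depending on $c$. In fixed dimension, that is the rate of Chakraborty and Das (2026).

\section{Deduced Inference Procedures}\label{inf}

Let $c^\circ(\alpha)$ and $c^\star(\alpha)$ be the conditional $(1-\alpha)$-quantiles of $T_N^\star$ and $S^\star$. The test of DFP and the proposed test are
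\[
\varphi_\alpha=1\{T_N>c^\circ(\alpha)\},\qquad
\psi_{\alpha,\kappa}=1\{S>c^\star(\alpha)+\kappa b\},\quad\kappa\ge0 .
\]
As a benchmark, let $q(\alpha)$ be the $(1-\alpha)$-quantile of $Y(0)$. We call $\pi(\alpha)=P\{Y(Tp)>q(\alpha)\}$ the \emph{oracle power}, and set $\pi(\alpha)=0$ for $\alpha\le0$ and $\pi(\alpha)=1$ for $\alpha\ge1$.

\begin{cor}\label{level}
Let $\sigma>0$ and $\varepsilon=C\{\delta(1+\|Tp\|^2/\sigma)^3\}^{1/14}+C\sqrt{\kappa\delta}$. For all $\alpha\in(0,1)$,
\[
\pi(\alpha-\varepsilon)-\varepsilon\le E\psi_{\alpha,\kappa}\le\pi(\alpha+\varepsilon)+\varepsilon .
\]
In particular, $|E\psi_{\alpha,\kappa}-\alpha|\le2\varepsilon$ under $H_0$. The same holds for $\varphi_\alpha$, with $\kappa=0$ and $\Delta$ in place of $\delta$.
\end{cor}

The ratio $\delta$ is unknown and need not be small. The shift $\kappa b$ removes the need for any assumption on it.

\begin{thm}\label{all}
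Let $0<\alpha\le1/2$ and $\kappa\ge1$. For every design, hypothesis and distribution, including those with $\sigma=0$,
\begin{align*}
E\psi_{\alpha,\kappa}&\le\alpha+C\kappa^{-1/15}&&\text{if }Tp=0,\\
E\psi_{\alpha,\kappa}&\ge1-C\,\frac{\sigma+\kappa b}{\sqrt\alpha\,\|Tp\|^2}&&\text{if }Tp\ne0 .
\end{align*}
\end{thm}

Thus, if $\kappa\to\infty$ arbitrarily slowly, the test has asymptotic level $\alpha$ uniformly over all null distributions and all dimensions. By Corollary~\ref{level}, it is asymptotically exact and has the oracle power whenever $\kappa\delta\to0$.

\section{Optimality}\label{opt}

This section concerns the one-way layout. Along a sequence of designs, we call a family of tests $\phi_\alpha$ \emph{uniformly exact} if $E\phi_\alpha-\alpha\to0$ uniformly over $\alpha\in(0,1)$ and over the null distributions in $\mathcal P_\gamma$. The \emph{coin model} is the null distribution under which all $X_{ijk}$ are independent Bernoulli$(1/2)$ variables.

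\begin{thm}\label{sharp}
Fix $\gamma$ and the multiplier law. Let $n\to\infty$, with $a$ and $d$ varying arbitrarily.
\begin{itemize}
\item[(a)] With Rademacher multipliers, $\varphi_\alpha$ is uniformly exact if and only if
\[
B=d\sum_{i=1}^an_i^{-2}\to0 .
\]
If $B\to\infty$, then $E\varphi_\alpha\to1$ in the coin model for every $\alpha$.
\item[(b)] With any other multiplier law, $\varphi_\alpha$ is uniformly exact if $B\to0$ and $d/n\to0$. If $a$ is bounded and $d/n\to\infty$, then $E\varphi_\alpha\to0$ in the coin model for every $\alpha<1/2$.
\end{itemize}
\end{thm}

The failure in (b) has the same cause as the example of Fang and Koike (2020) for sums. The next result applies to all tests.

\begin{thm}\label{lower}
Let $\phi$ be a test with $E\phi\le\alpha$ under every distribution whose marginals are all Bernoulli$(1/2)$.
\begin{itemize}
\item[(a)] For $0<\theta\le n/4$, there is an alternative with independent endpoints such that
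\[
\sigma\le\sqrt B,\qquad\|Tp\|^2\ge\theta^2b/32,\qquad E\phi\le\alpha e^{2\theta}.
\]
\item[(b)] For $0<\theta\le1$ and $r\in\{1,\dots,d\}$, there is an alternative such that
\[
\sigma\le\sqrt{rB},\qquad\|Tp\|^2\ge\theta\sqrt{rB}/136,\qquad E\phi\le\alpha+\theta .
\]
\end{itemize}
\end{thm}

We draw two conclusions.

{\it The separation rate is optimal in every dimension.} Fix a level $\alpha\le1/2$ and a desired power in $(\alpha,1)$. Over the alternatives with $\sigma\le\sqrt{rB}$, the minimax separation in $\|Tp\|^2$ is of order
\[
\sqrt{rB}+b,
\]
with constants depending only on these two numbers. The lower bound is Theorem~\ref{lower} with small $\theta$. The upper bound is Theorem~\ref{all} for $\psi_{\alpha/2,\kappa}$ with a sufficiently large constant $\kappa$, and this test does not use $r$. The value $r=1$ corresponds to independent endpoints and $r=d$ to identical ones.

{\it The range of exactness is optimal.} By \eqref{low} and Corollary~\ref{level}, $\psi_{\alpha,0}$ is uniformly exact and has the oracle power on $\mathcal P_\gamma$ if
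\begin{equation}\label{range}
b/\sqrt B\to0 .
\end{equation}
For equal group sizes this means $d=o(an^2)$, and $n$ may stay bounded.

Conversely, suppose that $n\to\infty$ and $b/\sqrt B\ge c>0$. The tail bound for weighted chi-square sums (Laurent and Massart, 2000) gives $q(\alpha/2)\le C\sigma\log(1/\alpha)$ for $\alpha\le1/2$. Moreover, $Y(\mu)$ has mean $\|\mu\|^2$ and variance at most $3\sigma^2+4\sigma\|\mu\|^2$. Apply Theorem~\ref{lower}(a) with $\theta=C\{\log(1/\alpha)/c\}^{1/2}$ for large $C$. At the resulting alternative, $\pi(\alpha/2)\ge3/4$ by Chebyshev's inequality. Yet every test of size at most $2\alpha$ has power at most $2\alpha e^{2\theta}$ there, which is below $1/2$ for small fixed $\alpha$. Hence, for $n\to\infty$, no test has both the level and the power of the oracle at all levels outside \eqref{range}.

\section{Conclusions and Discussion}\label{dis}

For a bounded number of groups and unrestricted dependence, the limit of exact inference with oracle power is $d=o(n^2)$. The test of DFP reaches this limit provided that Rademacher multipliers are used. With many groups its bias accumulates, which the paired test avoids. Beyond \eqref{range}, a rare subpopulation can shift all endpoints at once without appearing in the sample. The shift $\kappa b$ guards against this, at the smallest possible cost in the separation rate.

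Our optimality claims concern thresholds and separation rates. We have not determined the best exponent in Theorems~\ref{clt} and~\ref{boot}; sharp exponents for degenerate $U$-statistics with a fixed kernel are given by Liu et al.\ (2026). We have also not evaluated the constant $C$ or studied the choice of $\kappa$ numerically. The group-wise classical bootstrap is not treated here.

\appendix

\section{Proofs}\label{proofs}

\subsection{Auxiliary results}

Put
\[
\eta_{uv}=K_{uv}-E(K_{uv}\mid X_u)-E(K_{uv}\mid X_v)+EK_{uv},\qquad\zeta_u=\sum_v\eta_{uv},
\]
and $L=\sum_u\xi_u$, $R=\sum_{u<v}\eta_{uv}$. Note that $\eta_{uv}=0$ within a group. Hoeffding's decomposition is $T(\wh p-p)=L+R$. The sum $\sum_vE(K_{uv}\mid X_v)$ depends on $u$ only through its group. With bars denoting group means, we therefore have
\begin{equation}\label{hat}
\wh\xi_{ik}=\xi_{ik}+\zeta_{ik}-\bar\xi_i-\bar\zeta_i .
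\end{equation}

The vector $\sum_vK_{(i,k)v}$ equals $(an_i)^{-1}T\sum_{\ell\ne i}(e_i-e_\ell)\otimes f_\ell$ with $f_\ell\in[-\frac12,\frac12]^d$. Its squared norm is at most $b_i/4$, and so
\begin{equation}\label{bdd}
\|\xi_{ik}\|^2\le b_i,\qquad\|\wh\xi_{ik}\|^2\le b_i,\qquad\tr\Sigma_i\le n_ib_i .
\end{equation}
The $\eta_{uv}$ are orthogonal, and $E\|\eta_{uv}\|^2\le E\|K_{uv}\|^2$. Hence
\begin{equation}\label{R}
E\|R\|^2\le\sum_{i<\ell}\frac d{2a^2n_in_\ell}\le\frac b4,\qquad\sum_uE\|\zeta_u\|^2=2E\|R\|^2\le\frac b2 .
\end{equation}

For symmetric weights with $w_{uu}=0$ and $|w_{uv}|\le2$, write
\[
Q_\mu(y)=\|\mu\|^2+2\sum_u\ip\mu{y_u}+\sum_{u,v}w_{uv}\ip{y_u}{y_v}.
\]
Let $M_{uv}=1/(n_i-1)$ for distinct subjects $u,v$ of group $i$, and $M_{uv}=0$ otherwise. Then $\|M\|_\op=1$.

\begin{lem}\label{lin}
With $w_{uv}=1+M_{uv}$ for $u\ne v$,
\[
E|S(\mu)-Q_\mu(\xi)|\le C\big\{\sqrt{b(\sigma+\|\mu\|^2)}+b\big\}.
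\]
\end{lem}

\begin{proof}
By \eqref{hat},
\[
\wh\tau=\sum_u\|\xi_u+\zeta_u\|^2-\sum_{u,v}M_{uv}\ip{\xi_u+\zeta_u}{\xi_v+\zeta_v}.
\]
The term $\sum_u\ip{\xi_u}{\zeta_u}=\sum_{u<v}\ip{\xi_u+\xi_v}{\eta_{uv}}$ cancels exactly the part of $\ip LR$ with a repeated subject. Expanding $S(\mu)$ thus gives
\[
S(\mu)-Q_\mu(\xi)=2\ip\mu R+2R_3+\|R\|^2-\sum_u\|\zeta_u\|^2+\sum_{u,v}M_{uv}\ip{\zeta_u}{\zeta_v},
\]
where
\[
R_3=\sum_{u<v}\ \sum_{s\notin\{u,v\}}(1+M_{su}+M_{sv})\ip{\xi_s}{\eta_{uv}} .
\]
Summands of $R_3$ with different sets $\{s,u,v\}$ are orthogonal. Each set occurs at most three times, and the coefficients are at most $2$. Therefore
\[
ER_3^2\le12\sum_{u<v}E\,\eta_{uv}'\Sigma\eta_{uv}\le3\sigma b .
\]
The other terms are bounded by \eqref{R} and $\|M\|_\op=1$.
\end{proof}

In the next lemma, $y_u$ are independent centred vectors with covariances $\Omega_u$ summing to $\Sigma$, and $g_u\sim N(0,\Omega_u)$ are independent. Let
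\[
V_u=2\ip{y_u}{\mu+\textstyle\sum_vw_{uv}y_v}.
\]
Then $V_u$ is linear in $y_u$, and $Q_\mu(y)-V_u$ does not involve $y_u$.

\begin{lem}\label{lind}
Let $\sigma=1$ and $\lambda=1+\|\mu\|^2$. Suppose that, for all $u$ and all positive semidefinite $A$,
\begin{equation}\label{mom}
E\big(\|y_u\|^2\,y_u'Ay_u\big)\le\beta\tr(A\Omega_u).
\end{equation}
Then $\sum_uEV_u^4\le C(\beta+\beta^2)\lambda^2$, and
\[
|Ee^{\ii tQ_\mu(y)}-Ee^{\ii tQ_\mu(g)}|\le C|t|^3(\beta+\beta^2)^{1/2}\lambda^{3/2}.
\]
\end{lem}

\begin{proof}
Taking $A=I$ in \eqref{mom} shows that $\tr\Omega_u\le\beta$. Since
\[
E(\|g_u\|^2g_u'Ag_u)=\tr\Omega_u\tr(A\Omega_u)+2\tr(A\Omega_u^2),
\]
the $g_u$ satisfy \eqref{mom} with $3\beta$. The following bounds for each $u$ therefore remain valid when any of the vectors are replaced by their Gaussian counterparts.

First, $EV_u^2\le C\{\mu'\Omega_u\mu+\tr(\Omega_u\Sigma)\}$. Next, \eqref{mom} gives
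\[
E(\ip{y_u}{y_v}^4\mid y_u)\le\beta\|y_u\|^2y_u'\Omega_vy_u\qquad(v\ne u).
\]
The formula for the fourth moment of a sum of independent centred variables yields
\begin{align*}
E\Big\{\Big(\sum_vw_{uv}\ip{y_u}{y_v}\Big)^4\,\Big|\,y_u\Big\}
&\le C(y_u'\Sigma y_u)^2+C\beta\|y_u\|^2y_u'\Sigma y_u\\
&\le C(1+\beta)\|y_u\|^2y_u'\Sigma y_u .
\end{align*}
Applying \eqref{mom} again,
\[
EV_u^4\le C\beta\{\|\mu\|^2\mu'\Omega_u\mu+(1+\beta)\tr(\Omega_u\Sigma)\}.
\]
Summation gives $\sum_uEV_u^2\le C\lambda$ and the stated fourth moment bound. By the Cauchy--Schwarz inequality, $\sum_uE|V_u|^3\le C(\beta+\beta^2)^{1/2}\lambda^{3/2}$.

Now replace the $y_u$ by the $g_u$ one at a time, and expand $e^{\ii tV_u}$ to second order. The first two conditional moments of $V_u$ do not change in step $u$. The remainders are at most $|t|^3E|V_u|^3/6$ each.
\end{proof}

For a symmetric matrix $A$ and a standard normal vector $z$, let $W_A=z'Az-\tr A$. Let $Z_0\sim N(0,1)$ be independent of $z$.

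\begin{lem}\label{gauss}
If $W_A+\rho Z_0$ and $W_{\tilde A}+\tilde\rho Z_0$ have equal variances, their characteristic functions differ by at most
\[
4|t|^3\,\|A-\tilde A\|_\op\,(\|A\|_F^2+\|\tilde A\|_F^2).
\]
\end{lem}

\begin{proof}
Let $s^2$ be the common variance and $\lambda_j$ the ordered eigenvalues of $A$. The first characteristic function has logarithm $-s^2t^2/2+\sum_jk(t\lambda_j)$, where
\[
k(x)=x^2-\ii x-\tfrac12\log(1-2\ii x),\qquad |k'(x)|=\frac{4x^2}{|1-2\ii x|}\le4x^2 .
\]
By Weyl's inequality, $|\lambda_j-\tilde\lambda_j|\le\|A-\tilde A\|_\op$. This bounds the difference of the logarithms as claimed. Finally, the exponential function is $1$-Lipschitz on the left half-plane.
\end{proof}

\begin{lem}\label{cond}
Let $y_u$ be independent centred functions of the data with total covariance $\Sigma$ and $\|y_u\|^2\le5\beta$. Let $\wh y_u$ be functions of the data with $\sum_uE\|\wh y_u-y_u\|^2\le5\beta$. Put $U^\star=\sum_{u,v}w_{uv}D_uD_v\ip{\wh y_u}{\wh y_v}$. Then
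\[
E\Var(U^\star\mid X)^{1/2}\le C(\sigma+\beta).
\]
If $\sigma=1$ and $\beta\le1$, then
\[
|E(e^{\ii tU^\star}\mid X)-Ee^{\ii tQ_0(g)}|\le C\sqrt\beta\,|t|^3+\Xi(t),
\]
where $\Xi(t)\ge0$ and $E\,\Xi(t)\le C\sqrt\beta\,(|t|+t^2)$.
\end{lem}

\begin{proof}
Let $\Gamma$ and $\wh\Gamma$ be the Gram matrices of the $y_u$ and the $\wh y_u$. The off-diagonal part of $\Gamma$ has expected squared Frobenius norm $\sum_{u\ne v}\tr(\Omega_u\Omega_v)\le\sigma^2$. Hence $E\|\Gamma\|_\op\le\sigma+5\beta$. With $e^2=\sum_u\|\wh y_u-y_u\|^2$,
\[
E\|\wh\Gamma-\Gamma\|_F\le E\big(2\|\Gamma\|_\op^{1/2}e+e^2\big)\le C(\sqrt{\sigma\beta}+\beta).
\]
Let $U^\circ=Q_0((D_uy_u)_u)$. Then $E\{(U^\star-U^\circ)^2\mid X\}\le8\|\wh\Gamma-\Gamma\|_F^2$ and $E(U^\circ)^2\le8\sigma^2$. This proves the first claim. For $\sigma=1$ and $\beta\le1$, it also shows that replacing $U^\star$ by $U^\circ$ changes the conditional characteristic function by at most $C\sqrt\beta|t|$ in mean.

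Put $f(t)=E(e^{\ii tU^\circ}\mid X)$. The vectors $D_uy_u$ satisfy \eqref{mom} with $C\beta$, so Lemma~\ref{lind} gives
\[
|Ef(t)-Ee^{\ii tQ_0(g)}|\le C\sqrt\beta|t|^3 .
\]
Let $f_u$ be $f$ with $y_u$ set to zero, and define $V_u$ from the vectors $D_uy_u$ with $\mu=0$. Because $V_u$ is linear in the centred multiplier $D_u$, we have $|f(t)-f_u(t)|\le\frac12t^2E(V_u^2\mid X)$. The Efron--Stein inequality and Lemma~\ref{lind} yield
\[
E|f(t)-Ef(t)|^2\le\sum_uE|f(t)-f_u(t)|^2\le\frac{t^4}4\sum_uEV_u^4\le C\beta t^4 .\qedhere
\]
\end{proof}

We also use two inequalities of Esseen's type (Petrov, 1975, Chapters III and V). Let $f_U$ denote the characteristic function of $U$, and let $\mathcal Q_Y(h)=\sup_xP(x\le Y\le x+h)$. For $h,\Lambda>0$,
\begin{equation}\label{esseen}
\begin{split}
\mathcal Q_Y(h)&\le Ch\int_{-1/h}^{1/h}|f_Y(t)|\,dt,\\
d_K(U,Y)&\le C\int_{-\Lambda}^\Lambda\frac{|f_U(t)-f_Y(t)|}{|t|}\,dt+C\mathcal Q_Y(1/\Lambda).
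\end{split}
\end{equation}
If $\lambda_j$ are the eigenvalues of $\Sigma$, then
\[
|f_{Y(\mu)}(t)|\le\prod_j(1+4t^2\lambda_j^2)^{-1/4}\le(1+4t^2\sigma^2)^{-1/4}.
\]
Consequently,
\begin{equation}\label{anti}
\mathcal Q_{Y(\mu)}(h)\le C\sqrt{h/\sigma}.
\end{equation}

\subsection{Approximation and inference}

In the first two proofs, we divide all vectors by $\sqrt\sigma$. Thus $\sigma=1$ and $b=\delta$.

\begin{proof}[Proof of Theorem~\ref{clt}]
Let $\lambda=1+\|\mu\|^2$ and $\epsilon=\delta\lambda^3$. We may assume $\epsilon\le1$. Use the weights of Lemma~\ref{lin}. By that lemma, \eqref{bdd} and Lemma~\ref{lind}, the characteristic functions of $S(\mu)$ and $Q_\mu(g)$ differ by at most $C\sqrt\epsilon(|t|+|t|^3)$. Here $g_{ik}\sim N(0,\Sigma_i/n_i)$, and
\[
Q_\mu(g)=\Big\|\mu+\sum_ug_u\Big\|^2-\sum_i\frac{n_i}{n_i-1}\sum_k\|g_{ik}-\bar g_i\|^2 .
\]
The two terms are independent, and $\sum_ug_u\sim N(0,\Sigma)$. The subtracted term is distributed as $\tr\Sigma+W_A$, where $A$ is block diagonal with blocks $I_{n_i-1}\otimes\Sigma_i/(n_i-1)$. Thus $2\|A\|_F^2=\nu^2\le1$, and $\|A\|_\op\le4\delta/3$ by \eqref{bdd}. Lemma~\ref{gauss} with $\tilde A=0$ replaces $W_A$ by a $N(0,\nu^2)$ variable at a cost of $C\delta|t|^3$.

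For $\Lambda\ge1$, \eqref{esseen} and \eqref{anti} now bound the Kolmogorov distance by $C(\sqrt\epsilon\,\Lambda^3+\Lambda^{-1/2})$. Take $\Lambda=\epsilon^{-1/7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boot}]
For $S^\star$, assume $\delta\le1$ and put
\[
y_{ik}=\Big(\frac{n_i}{2m_i}\Big)^{1/2}(\xi_{i,2k}-\xi_{i,2k-1}).
\]
These vectors are independent and have covariances $\Sigma_i/m_i$. We have $n_i/(2m_i)\le5/4$ and $1\le\omega_i\le m_i/(m_i-1)\le2$. By \eqref{hat}--\eqref{R}, Lemma~\ref{cond} applies with $\beta=b$ and $w_{uv}=\omega_{uv}$.

Write $g_{ik}=(\Sigma_i/m_i)^{1/2}z_{ik}$. Then $Q_0(g)=W_A$ and $\|\sum_ug_u\|^2-\tr\Sigma=W_{\tilde A}$, where $A-\tilde A$ is block diagonal with blocks
\[
\{(\omega_i-1)J_{m_i}-\omega_iI_{m_i}\}\otimes\Sigma_i/m_i .
\]
The left factor has operator norm at most $2$, so $\|A-\tilde A\|_\op\le5\delta$. By the choice of $\omega_i$,
\[
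\Var W_A=2\sum_{i\ne\ell}\tr(\Sigma_i\Sigma_\ell)+2\sum_i\omega_i^2\,\frac{m_i-1}{m_i}\|\Sigma_i\|_F^2=2\sigma^2+\nu^2=\Var Y(0).
\]
Lemma~\ref{gauss} therefore replaces $Q_0(g)$ by $Y(0)$ at a cost of $C\delta|t|^3$.

Apply \eqref{esseen} conditionally on $X$ with $\Lambda=\delta^{-1/7}$. The deterministic terms are at most $C\delta^{1/14}$. The random term has mean at most $C\sqrt\delta\Lambda^2=C\delta^{3/14}$. By Markov's inequality, it exceeds $\delta^{1/14}$ with probability at most $C\delta^{1/7}$.

For $T_N^\star$, assume $\Delta\le1$. We have
\[
T_N^\star-\wh\tau=\sum_{u\ne v}D_uD_v\ip{\wh\xi_u}{\wh\xi_v}+\sum_u(D_u^2-1)\|\wh\xi_u\|^2-\sum_{i,k}\frac{\|\wh\xi_{ik}\|^2}{n_i-1}.
\]
By \eqref{bdd}, the last two sums have conditional absolute mean at most $C\sqrt\Delta$. By \eqref{hat}--\eqref{R},
\[
\sum_uE\|\wh\xi_u-\xi_u\|^2\le2\sum_uE\|\zeta_u\|^2+2\sum_in_iE\|\bar\xi_i\|^2\le3B .
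\]
So Lemma~\ref{cond} applies to the first sum, with $y_u=\xi_u$, unit weights and $\beta=B\le\Delta$.

Now $Q_0(g)=\|\sum_ug_u\|^2-\sum_u\|g_u\|^2$. The subtracted term has mean $\tr\Sigma$ and variance at most $\nu^2$. Thus $Q_0(g)$ can be coupled with $Y(0)$ at $L^1$-distance at most $2\nu$. Finally, $\|\Sigma_i\|_F^2\le\sigma n_ib_i$ gives $\nu^2\le3\sigma B\le3\Delta$. Conclude as before, with $\Lambda=\Delta^{-1/7}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{level}]
The distribution of $Y(0)$ is continuous. On the event in Theorem~\ref{boot}, we therefore have $q(\alpha+\varepsilon)\le c^\star(\alpha)\le q(\alpha-\varepsilon)$, with infinite quantiles outside $(0,1)$. Apply Theorem~\ref{clt} with $\mu=Tp$ at these two deterministic points. By \eqref{anti}, the shift $\kappa b$ costs at most $C\sqrt{\kappa\delta}$. The same argument applies to $\varphi_\alpha=1\{S>c^\circ(\alpha)-\wh\tau\}$, since $\delta\le\Delta$.
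\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $s^\star$ be the conditional standard deviation of the centred variable $S^\star$. Lemmas~\ref{lin} and~\ref{cond}, together with $EQ_0(\xi)^2\le8\sigma^2$, give
\[
E|S(0)|+Es^\star\le C(\sigma+b).
\]
Every median lies within one standard deviation of the mean. This and Chebyshev's inequality give $-s^\star\le c^\star(\alpha)\le s^\star/\sqrt\alpha$.

Suppose $Tp=0$. If $\sigma\ge\kappa^{14/15}b$, Corollary~\ref{level} gives
\[
E\psi_{\alpha,\kappa}\le E\psi_{\alpha,0}\le\alpha+C\kappa^{-1/15}.
\]
Otherwise, Markov's inequality gives
\[
E\psi_{\alpha,\kappa}\le P\{|S(0)|+s^\star>\kappa b\}\le C\,\frac{\sigma+b}{\kappa b}\le C\kappa^{-1/15}.
\]

For $\mu=Tp\ne0$, write $S=\|\mu\|^2+2\ip\mu{L+R}+S(0)$. If the test does not reject, then
\[
2\ip\mu{L+R}\le-\|\mu\|^2/2\qquad\text{or}\qquad|S(0)|+s^\star/\sqrt\alpha+\kappa b\ge\|\mu\|^2/2 .
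\]
Since $E\ip\mu{L+R}^2\le\|\mu\|^2(\sigma+b)$, the inequalities of Chebyshev and Markov finish the proof.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{sharp}]
On $\mathcal P_\gamma$, \eqref{low} gives
\[
\Delta\le\frac{4\sqrt B}\gamma+\frac{16\Var(D_u^2)}{\gamma^2}\,\frac dn .
\]
Both sufficiency statements follow from Corollary~\ref{level}.

For the rest of the proof, consider the coin model. By \eqref{binary} and \eqref{binsig}, $R=0$, $\sigma\le\sqrt B/16$ and
\[
\xi_{ik}=\frac{P_ae_i\otimes\epsilon_{ik}}{4n_i},
\]
where the $\epsilon_{ik}$ are vectors of independent fair signs. Hence $\|\xi_{ik}\|^2=h_i:=(1-1/a)b_i/16$ is constant, and $\sum_ih_i\ge B/32$. With $\tilde D_{ik}=D_{ik}-\bar D_i$, we have $T_N^\star=\|\sum_u\tilde D_u\xi_u\|^2$. Therefore
\begin{equation}\label{coin}
T_N^\star-T_N=\sum_{i,k}h_i(D_{ik}^2-1)-H+U+\rho,
\end{equation}
where $H=\sum_ih_in_i\bar D_i^2$ and
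\[
U=\sum_{u\ne v}(D_uD_v-1)\ip{\xi_u}{\xi_v},\qquad
\rho=\sum_{u\ne v}(\tilde D_u\tilde D_v-D_uD_v)\ip{\xi_u}{\xi_v}.
\]
Orthogonality of the inner products and $E\bar D_i^4\le C/n_i^2$ give $EU^2\le C\sigma^2$ and $E\rho^2\le C\sigma^2/n$.

Let $\wh\alpha=P(T_N^\star\ge T_N\mid X)$. The test rejects if $\wh\alpha<\alpha$, and only if $\wh\alpha\le\alpha$. In particular,
\begin{equation}\label{mean}
\int_0^1E\varphi_\alpha\,d\alpha=1-P(T_N^\star\ge T_N).
\end{equation}

{\it Part (b).} The first sum in \eqref{coin} is independent of the data and asymptotically normal by Lindeberg's theorem. Its standard deviation is of order $d/n^{3/2}$. If $a$ is bounded and $d/n\to\infty$, this dominates both $\sigma=O(\sqrt d/n)$ and $EH=O(d/n^2)$. Thus $\wh\alpha\to1/2$ in probability, which proves the claim.

{\it Part (a).} The first sum in \eqref{coin} now vanishes. If $H\le x\sum_ih_i$, then the groups with $n_i\bar D_i^2\le2x$ carry at least half of the weight $\sum_ih_i$. Markov's inequality and the Berry--Esseen theorem give
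\begin{equation}\label{H}
P\Big(H\le x\sum_ih_i\Big)\le2\max_iP(n_i\bar D_i^2\le2x)\le C(\sqrt x+n^{-1/2}).
\end{equation}
Also $\sum_ih_i\ge\sigma\sqrt B/2$. If $B\to\infty$, it follows that $H/\sigma\to\infty$ in probability. Then $E\wh\alpha\to0$, and $E\varphi_\alpha\to1$ for every $\alpha$.

Finally, suppose that $B$ is bounded away from zero along a subsequence. By \eqref{H}, $P(|\rho|\ge H)\to0$, and there is $c>0$ with $P(H\ge2c\sigma)\ge1/2$ eventually. Let $L_\pm$ be the sum of the $\xi_u$ with $D_u=\pm1$. Then $U=-4\ip{L_+}{L_-}$, which is symmetric given $D$.

Given $D$, the event $L_-'\Sigma L_-\le2\sigma^2$ has probability at least $1/2$. Condition also on such a value of $L_-$. Then $U$ is a weighted sum of independent signs with variance at most $32\sigma^2$. Its squared weights are at most $32\sigma^2/n$, because $\Cov(\xi_u)\preceq\Sigma/n$. Use Chebyshev's inequality if the variance is at most $c^2\sigma^2/2$, and the Berry--Esseen theorem otherwise. We obtain $c'>0$ such that, for large $n$ and all $D$,
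\[
P(|U|<c\sigma\mid D)\ge c'.
\]

Outside an event of probability $o(1)$, we have $|\rho|<\min(H,c\sigma)$. There, $T_N^\star\ge T_N$ implies $U>0$, and it implies $U\ge c\sigma$ when $H\ge2c\sigma$. Since $H$ is a function of $D$, symmetry gives
\[
P(T_N^\star\ge T_N)\le\tfrac12-\tfrac{c'}2P(H\ge2c\sigma)+o(1)\le\tfrac12-\tfrac{c'}4+o(1).
\]
By \eqref{mean}, the test is not uniformly exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Order the groups so that $n_1\le\dots\le n_a$. All distributions below are binary, and we use \eqref{binary} and \eqref{binsig}.

{\it Part (a).} Put $\epsilon=\theta/n$ and $x=\epsilon/\{2(1-\epsilon)\}$. Under the alternative $P_1$, all variables are independent. They have success probability $1/2-x$ in group $1$ and $1/2$ elsewhere. Then $\sigma\le\sqrt B$ and
\[
\|Tp\|^2=\tfrac14(1-1/a)\,dx^2\ge\theta^2b/32 .
\]
Obtain $P_0$ from $P_1$ by replacing each vector of group $1$ by $(1,\dots,1)'$, independently with probability $\epsilon$. Since $(1-\epsilon)(1/2-x)+\epsilon=1/2$, all marginals of $P_0$ are Bernoulli$(1/2)$. As measures, $P_0\ge(1-\epsilon)^nP_1$. Hence
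\[
E_1\phi\le\alpha(1-\epsilon)^{-n}\le\alpha e^{2\theta}.
\]

{\it Part (b).} Take $d'=\lfloor d/r\rfloor$ independent endpoints and repeat each of them $r$ times. Let the remaining endpoints be independent fair coins. Put $B'=d'\sum_in_i^{-2}\ge B/(2r)$, and let $\mathcal I$ be the set of odd $i<a$. Then $|\mathcal I|\le a/2$ and $\sum_{i\in\mathcal I}n_i^{-2}\ge\frac13\sum_in_i^{-2}$.

For $i\in\mathcal I$ and $j\le d'$, use the success probability $1/2+s_{ij}x_i$, where
\[
s_{ij}=\pm1,\qquad x_i^2=\frac\theta{4n_i^2\sqrt{B'}}\le\frac1{16}.
\]
All other success probabilities are $1/2$. A vector $y$ supported on $\mathcal I$ satisfies $\|P_ay\|^2\ge\|y\|^2/2$. So for every choice of signs, $\sigma\le\sqrt{rB}$ and
\[
\|Tp\|^2\ge\frac{rd'}8\sum_{i\in\mathcal I}x_i^2\ge\frac{r\theta\sqrt{B'}}{96}\ge\frac{\theta\sqrt{rB}}{136}.
\]
Mix these alternatives over independent fair signs. The likelihood ratio of the mixture against the null distribution with all $x_i=0$ has second moment at most
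\[
\prod_{i\in\mathcal I}\cosh(4n_ix_i^2)^{d'}\le\exp\Big(8d'\sum_{i\in\mathcal I}n_i^2x_i^4\Big)\le e^{\theta^2/2}.
\]
The total variation distance is therefore at most $\frac12(e^{\theta^2/2}-1)^{1/2}\le\theta$. Hence $E\phi\le\alpha+\theta$ for at least one choice of signs.
\end{proof}

\section{Covariances}\label{cov}

In the one-way layout, $T$ leaves the vectors $(e_i-e_\ell)\otimes x$ unchanged. The $(i,j)$-component of $\xi_{ik}$ is thus the centred version of $(an_i)^{-1}\sum_{\ell\ne i}F_{\ell j}(X_{ijk})$. On $\mathcal P_\gamma$, the corresponding diagonal entry of $\Sigma$ is at least
\[
\frac{(a-1)^2\gamma}{a^2n_i}\ge\frac\gamma{4n_i}.
\]
Summing the squares of these entries proves \eqref{low}.

For $\{0,1\}$-valued data, $\sgn(x-y)=x-y$. Therefore
\begin{equation}\label{binary}
\eta_{uv}=0,\qquad\xi_{ik}=\frac{P_ae_i\otimes(X_{ik}-EX_{ik})}{2n_i},\qquad Tp=\tfrac12T\,(EX_{i1})_{i=1}^a .
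\end{equation}
It follows that $\Sigma=\frac14T\operatorname{diag}\{\Cov(X_{i1})/n_i\}\,T$. If the endpoints form independent blocks of size at most $r$, then $\|\Cov(X_{i1})\|_F^2\le rd/16$, and so
\begin{equation}\label{binsig}
\sigma\le\sqrt{rB}/16 .
\end{equation}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. {\it Ann. Math. Statist.} 27, 1115--1122.

Bai, Z. and Saranadasa, H. (1996). Effect of high dimension: by an example of a two sample problem. {\it Statist. Sinica} 6, 311--329.

Blanchard, G. and Fermanian, J.-B. (2021). Nonasymptotic one- and two-sample tests in high dimension with unknown covariance structure. arXiv:2109.01730.

Brunner, E., Konietschke, F., Pauly, M. and Puri, M. L. (2017). Rank-based procedures in factorial designs: hypotheses about non-parametric treatment effects. {\it J. R. Stat. Soc. B} 79, 1463--1485.

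Chakraborty, N. and Das, S. (2026). Berry--Esseen bounds and bootstrap approximations for the Hilbert-space norm of $U$-statistics. arXiv:2608.25463.

Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. {\it Ann. Statist.} 38, 808--835.

Dobler, D., Friedrich, S. and Pauly, M. (2017). Nonparametric MANOVA in Mann-Whitney effects. arXiv:1712.06983. Published as: Nonparametric MANOVA in meaningful effects. {\it Ann. Inst. Statist. Math.} 72 (2020), 997--1022.

Dobler, D., Kuhn, J.-T., Amro, L. and Sattler, P. (2026). Quasi-randomization inference for multivariate Mann-Whitney effects: potential finite-sample validity and random missingness. arXiv:2609.07435.

Fang, X. and Koike, Y. (2020). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. arXiv:2009.00339.

G\"otze, F., Naumov, A., Spokoiny, V. and Ulyanov, V. (2019). Large ball probabilities, Gaussian comparison and anti-concentration. {\it Bernoulli} 25, 2538--2563.

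Ingster, Yu. I. and Suslina, I. A. (2003). {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

Kong, X. and Harrar, S. W. (2020). High-dimensional rank-based inference. {\it J. Nonparametr. Stat.} 32, 294--322.

Kong, X., Villasante-Tezanos, A. and Harrar, S. W. (2022). Generalized nonparametric composite tests for high-dimensional data. {\it Symmetry} 14, 1153.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. {\it Ann. Statist.} 28, 1302--1338.

Liu, C., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Berry--Esseen bounds for degenerate U-statistics. arXiv:2612.30656.

Lou, Z., Zhang, X. and Wu, W. B. (2023). High dimensional analysis of variance in multivariate linear regression. arXiv:2301.04209.

Mann, H. B. and Whitney, D. R. (1947). On a test of whether one of two random variables is stochastically larger than the other. {\it Ann. Math. Statist.} 18, 50--60.

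Petrov, V. V. (1975). {\it Sums of Independent Random Variables}. Springer.

Rotar', V. I. (1979). Limit theorems for polylinear forms. {\it J. Multivariate Anal.} 9, 511--530.

Wang, R. and Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. {\it Biometrika} 109, 1117--1132.

Xu, M., Zhang, D. and Wu, W. B. (2019). Pearson's chi-squared statistics: approximation theory and beyond. {\it Biometrika} 106, 716--723.

\endgroup

\end{document}
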